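# Definable proper forcing preserves Suslin trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mildenberger and Shelah showed that many proper forcings preserve Suslin trees. We show that, under large cardinals, every definable forcing on the reals whose properness persists to generic extensions does so. This includes all Suslin proper forcings. Some hypothesis beyond ZFC is necessary: there is a Borel, Suslin proper forcing that destroys a Suslin tree in $L$. In ZFC we also strictly weaken the hypothesis of the Mildenberger–Shelah game theorem.

## 1. Introduction

We write $q\le p$ when $q$ is stronger than $p$. Posets may be preorders. When we force with a tree, higher nodes are stronger.

### Previous results

It is classical that $\sigma$-closed and Knaster forcings preserve Suslin trees. So do Suslin ccc forcings, by the work of Judah and Shelah [JS]. Countable support iterations of proper forcings that preserve Suslin trees again preserve them (Miyamoto [Mi], Abraham–Shelah [AS]).

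For definable proper forcings that add reals and are not ccc, the best general results I know are those of Mildenberger and Shelah [MS]. They prove that the following forcings are "$(T,Y,\mathcal S)$-preserving", which for proper forcings implies that Suslin trees are preserved:

* forcings with the game property $\mathrm{Pr}^2_{\mathcal S}$ (their main Theorem 1.17);
* certain creature forcings (Theorems 2.29 and 2.32);
* suitable non-elementary proper (nep) forcings that are $\omega$-Cohen preserving over candidates (Theorem 3.11).

The first and third criteria exclude forcings that add a dominating real.

### New results

An analytic poset $P$ with analytic incompatibility is *Suslin proper* if the following holds for some finite fragment $\mathrm{ZFC}^*$ of ZFC. Whenever $M$ is a countable transitive model of $\mathrm{ZFC}^*$ containing the code of $P$, and $p\in P\cap M$, there is $q\le p$ such that every $D\in M$ dense in $P\cap M$ is predense below $q$.

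**Theorem A.** Suppose there is a proper class of Woodin cardinals, one of which is measurable. Let $P$ be a poset of reals, definable in $L(\mathbb R)$ from a real, whose definition gives a proper poset in every set-generic extension. Then $P$ preserves every Suslin tree.

**Corollary B.** Suppose there is a proper class of measurable Woodin cardinals. Then the following preserve all Suslin trees:

1. every Suslin proper forcing, and every nep forcing defined over $H(\omega_1)$ from a real;
2. if CH holds, every proper projective poset;
3. every countable support iteration whose iterands are forced to be as in Theorem A.

Thus, for Suslin trees and real parameters, large cardinals remove the Cohen preservation hypothesis from [MS, Theorem 3.11]. A weakly compact cardinal suffices for consistency.

**Theorem C.** Let $\kappa$ be weakly compact and let $W$ be a $\mathrm{Col}(\omega,{<}\kappa)$-extension. In $W$, let $P$ be a poset of reals, definable from reals and ordinals, that remains proper in every set-generic extension with no new reals. Then $P$ preserves every Suslin tree of $W$. In particular, this holds for all Suslin proper $P$.

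**Theorem D.** There is a Borel poset with Borel incompatibility that is Suslin proper, provably in ZFC, and destroys a Suslin tree if $V=L$.

Hence "every Suslin proper forcing preserves every Suslin tree" is independent of ZFC, relative to a weakly compact cardinal.

In Section 7 we define a game property $\mathrm{Pr}^*_{\mathcal S}$ and prove the following strengthening of [MS, Theorem 1.17].

**Theorem E (ZFC).** Every forcing with $\mathrm{Pr}^*_{\mathcal S}$ is $(T,Y,\mathcal S)$-preserving. This property is strictly weaker than $\mathrm{Pr}^2_{\mathcal S}$. It holds for Laver forcing and for all $\sigma$-linked forcings.

The use of coherent families of tower generics comes from Woodin's proof of $\Sigma^2_1$-absoluteness (see [La], [FKLM]). Section 6 uses a self-specializing tree in the style of Jensen–Johnsbråten [JJ], the ultrafilter argument of [BMR], and Todorčević's idea of $\in$-chains as side conditions.

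## 2. Witnesses

Call a tree *standard* if it has height $\omega_1$, its $\xi$-th level is $\{\xi\}\times\omega$, and every node has successors on all higher levels. Deleting a suitable countable initial segment of a Suslin tree leaves a copy of a standard tree.

A *witness for $P$* is a standard Suslin tree $T$ with labels $\langle d_t:t\in T\rangle$ such that:

* **(L1)** Each $d_t$ is a countable subset of $P$, and $s<t$ implies $d_s\subseteq d_t$.
* **(L2)** For all $p\in P$ and $s\in T$ there are $t\ge s$ and $p'\in d_t$ with $p'\le p$.
* **(L3)** There is no $q\in P$ and no level of $T$ such that $d_t$ is predense below $q$ for every $t$ on that level.

**Lemma 2.1.** If $P$ is proper, has size at most $\aleph_1$, and destroys a Suslin tree, then there is a witness for $P{\restriction}p_0$ for some $p_0\in P$.

*Proof.* We may assume the tree $T$ is standard. Since $T$ splits above every node, an uncountable chain yields an uncountable antichain. So some $p_0$ forces that there is an uncountable maximal antichain. Let $\dot O$ name its upward closure. This is a dense open set containing no entire level.

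Enumerate $P{\restriction}p_0$ as $\langle r_\xi:\xi<\omega_1\rangle$ and put
$$d_t=\{r_\xi:\xi<\mathrm{ht}(t),\ r_\xi\Vdash t\in\dot O\}.$$
Openness gives (L1) and density gives (L2). A counterexample $q$ to (L3) would force a whole level into $\dot O$. ∎

## 3. The main argument

In this section $\kappa$ is inaccessible in $V$, and we work in a $\mathrm{Col}(\omega,{<}\kappa)$-extension $W$. "$V$-definable" means definable in $W$ from parameters in $V$.

For a poset $A\in V_\kappa$ of $V$, let $\mathrm{Gen}(A)$ be the set of $V$-generic filters on $A$ that lie in $W$. It is a Hausdorff space with basic open sets $\{g:a\in g\}$.

**Lemma 3.1.** Every $V$-definable subset of $\mathrm{Gen}(A)$ is clopen. Consequently, $V$-definable maps between such spaces are continuous and open.

*Proof.* By Solovay's factor lemma, $W$ is a $\mathrm{Col}(\omega,{<}\kappa)$-extension of $V[g]$ for every $g\in\mathrm{Gen}(A)$. By homogeneity, membership of $g$ in the given set is expressed by a fixed statement in $V[g]$. Some $a\in g$ decides that statement. ∎

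### Systems

Let $P\in W$ be a poset of reals. Suppose we are given, in $V$:

* a poset $B\subseteq V_\kappa$;
* a stationary set $E\subseteq\kappa$ of inaccessible cardinals;
* a sequence of $B_\nu$-names $(\dot T_\nu,\dot d_\nu)$ for $\nu\in E$, where $B_\nu=B\cap V_\nu$.

Put $\Gamma_\nu=\mathrm{Gen}(B_\nu)$. For $g\in\Gamma_\nu$, let $(T^g,d^g)$ be the value of these names. For $g\in\Gamma_\nu$ and $h\in\Gamma_\mu$ with $\nu\le\mu$, write $g\sqsubseteq h$, and say that $h$ extends $g$, if $g=h\cap B_\nu$.

A sequence $\langle\nu_\alpha:\alpha<\kappa\rangle$ in $E$ is *discrete* if $\nu_\beta>\sup_{\alpha<\beta}\nu_\alpha$ for all $\beta$. For such a sequence let
$$\Gamma^*_\beta=\{h\in\Gamma_{\nu_\beta}: h\cap B_{\nu_\alpha}\in\Gamma_{\nu_\alpha}\text{ for all }\alpha<\beta\}.$$

The data form a *system for $P$* if the following hold.

* **(S1)** $B_\nu$ forces that $\nu=\omega_1$ and that $\dot T_\nu$ is a standard Suslin tree.
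* **(S2)** Suppose $\nu<\eta<\mu$ are in $E$, $g\in\Gamma_\nu$, $g\sqsubseteq h\in\Gamma_\mu$, and $a\in h\cap B_\eta$. Then some member of $\Gamma_\eta$ extends $g$ and contains $a$.
* **(S3)** For every discrete sequence in $V$ and all $\alpha<\beta$, each member of $\Gamma^*_\alpha$ extends to a member of $\Gamma^*_\beta$.
* **(S4)** If $g\in\Gamma_\nu$ and $g\sqsubseteq h$, then $(T^g,d^g)$ is the part of $(T^h,d^h)$ below level $\nu$. In $W$, each $(T^g,d^g)$ satisfies (L1) and (L3), and satisfies (L2) for $p\in P\cap V[g]$.

**Theorem 3.2.** If $P$ is proper in every set-generic extension of $W$ with no new reals, including $W$ itself, then there is no system for $P$.

Assume the hypothesis and fix a system. We will find a generic $h$ for which $(T^h,d^h)$ violates (L3).

Branches are downward closed chains. By (S1), every maximal antichain of $T^g$ in $V[g]$ is bounded, so every cofinal branch of $T^g$ is $V[g]$-generic. We may therefore identify $\mathrm{Gen}(B_\lambda*\dot T_\lambda)$ with the set of pairs $(g,b)$, where $g\in\Gamma_\lambda$ and $b$ is a cofinal branch of $T^g$. The basic open sets have the form $\{(g,b):a\in g,\ t\in b\}$.

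**Lemma 3.3.** Let $g\in\Gamma_\lambda$.

(a) Every real belongs to $V[h]$ for some $h\sqsupseteq g$.

(b) Every cofinal branch of $T^g$ is the set of predecessors of a node of $T^h$, for some $h\sqsupseteq g$.

*Proof.* By (S3), $g$ has extensions in $\Gamma_\mu$ for every $\mu\in E$ above $\lambda$.

(a) The real lies in $V[g][y]$ for some $V[g]$-generic $y\in W$ on $\mathrm{Col}(\omega,\eta)$, where $\lambda\le\eta<\kappa$. Take $\mu\in E$ above $\eta$. Consider the set of $V[g]$-generics on $\mathrm{Col}(\omega,\eta)$ that lie in $V[h]$ for some $h\in\Gamma_\mu$ extending $g$. It is nonempty by (S1). It is invariant under finite changes, hence dense. It is closed by Lemma 3.1 applied over $V[g]$. So it contains $y$.

(b) The set of pairs $(g,b)$ for which the conclusion holds is $V$-definable, hence closed. It is dense, because $g$ has a proper extension $h$, and in $T^h$ every node of $T^g$ has a successor on level $\lambda$. ∎

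### An auxiliary forcing

Let $Q$ consist of the pairs $(g,t)$ with $g\in\bigcup_\nu\Gamma_\nu$ and $t\in T^g$. Put $(h,t')\le(g,t)$ if $g\sqsubseteq h$ and $t\le t'$ in $T^h$. Let $Q^*$ consist of the countable partial functions $f:Q\to Q$ with $f(u)\le u$. A stronger condition has a larger domain and stronger values.

Fix a large regular $\theta$. Call a countable $N\prec H(\theta)^W$ *suitable* if it contains $P$, the system and $\langle\Gamma_\nu:\nu\in E\rangle$, and $N\cap\omega_1\in E$. The suitable models form a stationary set, since the collapse is $\kappa$-cc. If $N$ is suitable and $\lambda=N\cap\omega_1$, then $E\cap\lambda$ is unbounded in $\lambda$ and $B_\lambda\subseteq N$.

**Lemma 3.4.** Let $N$ be suitable, $\lambda=N\cap\omega_1$, and $p\in P\cap N$. There are $q\le p$ and pairs $(g_u,b_u)\in\mathrm{Gen}(B_\lambda*\dot T_\lambda)$, for $u\in Q\cap N$, such that:

1. if $u=(g,t)$, then $g\sqsubseteq g_u$ and $t\in b_u$;
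2. each set $\bigcup_{t\in b_u}d^{g_u}_t$ is predense below $q$.

*Proof.* Suppose $(g,t)\in Q\cap N$ and $D\in V$ is dense in $B_\lambda$. Some extension of $g$ in $\Gamma_\lambda$ contains an element $a\in D$. By (S2), so does an extension in $\Gamma_\eta$ for some $\eta<\lambda$. By elementarity, there is such an extension in $N$.

Thus, starting below any given element of $Q^*\cap N$, we can build a descending sequence $\langle f_n\rangle$ in $Q^*\cap N$ meeting the following countably many requirements:

* the sequence meets every dense open subset of $Q^*$ in $N$;
* for each $u\in Q\cap N$, the first coordinates of the $f_n(u)$ meet every dense subset of $B_\lambda$ in $V$;
* for each $u\in Q\cap N$, the second coordinates of the $f_n(u)$ have heights cofinal in $\lambda$.

The limits of these coordinates are pairs $(g_u,b_u)$ satisfying (1). Lemma 3.3(b), applied at each coordinate, gives a lower bound $f\in Q^*$ for the sequence. Since this works for every suitable $N$ and every starting condition in $N$, the forcing $Q^*$ adds no reals.

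Let $K\ni f$ be $Q^*$-generic over $W$. Then $N[K]\prec H(\theta)^{W[K]}$ and $N[K]\cap W=N$. For $u\in Q\cap N$, put
$$D_u=\bigcup\{d^g_t:(g,t)=f'(u)\text{ for some }f'\in K\}.$$
This set belongs to $N[K]$. It is dense in $P$ by Lemma 3.3(a), (L2) and genericity. By elementarity, each member of $D_u\cap N$ is witnessed by some $f'\in K\cap N$, and every such $f'$ is extended by some $f_n$. Hence
$$D_u\cap N\subseteq\bigcup_{t\in b_u}d^{g_u}_t.$$

Since $P$ is proper in $W[K]$, there is an $(N[K],P)$-generic $q\le p$. It satisfies (2), and (2) is absolute to $W$. ∎

### Handling one coordinate

Fix a continuous increasing chain $\langle N_\xi:\xi<\omega_1\rangle$ of countable elementary submodels of $H(\theta)^W$ that contain the parameters above and cover $H(\omega_1)^W$. This is possible because CH holds in $W$. Every club of $\kappa$ in $W$ contains a club from $V$. So we can fix a discrete sequence $\langle\nu_\alpha:\alpha<\kappa\rangle\in V$ with $N_{\nu_\alpha}\cap\omega_1=\nu_\alpha$ for all $\alpha$.

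Let $X_\alpha$ be the space of pairs $(g,\bar t)$, where $g\in\Gamma^*_{\alpha+1}$ and $\bar t$ is a finite sequence of nodes on level $\nu_\alpha$. Its basic open sets are
$$[a,\bar t]=\{(g,\bar t)\in X_\alpha:a\in g\}.$$

For $\alpha<\beta$, the *restriction* of $(h,\bar t)\in X_\beta$ to $X_\alpha$ consists of $h\cap B_{\nu_{\alpha+1}}$ and the $T^h$-predecessors of the $t_i$ on level $\nu_\alpha$. The restriction maps commute. They are continuous and open by Lemma 3.1, and onto by (S1) and (S3).

A *shortening* of $(g,\bar t)$ replaces $\bar t$ by an initial segment. We say that $x\in X_\beta$ *extends* $s\in X_\alpha$ if $s$ is a shortening of the restriction of $x$.

**Lemma 3.5.** Let $S\subseteq X_\alpha$ be countable, $p\in P$, and $k<\omega$. There are $\beta>\alpha$, a countable $S'\subseteq X_\beta$ closed under shortening, and $q\le p$ such that:

1. if $s\in S$ and a basic open $U\subseteq X_\beta$ contains an extension of $s$, then so does $U\cap S'$;
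2. if $(h,\bar t)\in S'$ and $|\bar t|>k$, then $d^h_{t_k}$ is predense below $q$.

*Proof.* Choose $\beta>\alpha+1$ such that $S,p\in N_\lambda$, where $\lambda=\nu_\beta$. Apply Lemma 3.4 to $N=N_\lambda$ and $p$.

There are countably many pairs $(s,U)$ as in (1). We choose one point for each pair, and let $S'$ be the closure of these points under shortening.

Let $s=(g_s,\bar s)$, and let $(h,\bar t)\in U$ extend $s$. If $|\bar t|\le k$, choose this point. Otherwise consider
$$Z=\bigl\{(h'\cap B_\lambda,\ \{t:t<_{T^{h'}}t_k\}) : (h',\bar t)\in U,\ s_i<_{T^{h'}}t_i\text{ for all }i<|\bar s|\bigr\}.$$
Nodes are pairs of ordinals, so $Z$ is $V$-definable and hence open. Thus there are $a\in h\cap B_\lambda$ and $t<_{T^h}t_k$ such that $Z$ contains every pair $(g,b)$ with $a\in g$ and $t\in b$.

Choose $\eta\in E$ with $\nu_{\alpha+1}<\eta<\lambda$, $a\in B_\eta$ and $\mathrm{ht}(t)<\eta$. By (S2) and elementarity, some $h_0\in\Gamma_\eta\cap N$ extends $g_s$ and contains $a$. Put $u=(h_0,t)$. Then $(g_u,b_u)\in Z$. Choose a point $(h',\bar t)\in U$ witnessing this.

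This point extends $s$, because $g_s\sqsubseteq g_u\sqsubseteq h'$. Also $d^{h'}_{t_k}$ contains all the labels along $b_u$, so it is predense below $q$. ∎

### Proof of Theorem 3.2

List $P\times\omega$ as $\langle(p_\xi,k_\xi):\xi<\omega_1\rangle$, with each pair occurring cofinally often. We construct increasing ordinals $\alpha(\xi)$, countable nonempty sets $S_\xi\subseteq X_{\alpha(\xi)}$ closed under shortening, and conditions $q_\xi\le p_\xi$. Write $x|\xi$ for the restriction of $x$ to $X_{\alpha(\xi)}$. We require:

* **(i)** If $\xi<\zeta$, $s\in S_\xi$, and an open $U\subseteq X_{\alpha(\zeta)}$ contains an extension of $s$, then $U$ contains an extension $x$ of $s$ with $x|\eta\in S_\eta$ for all $\eta\in(\xi,\zeta]$.
* **(ii)** If $(h,\bar t)\in S_{\xi+1}$ and $|\bar t|>k_\xi$, then $d^h_{t_{k_\xi}}$ is predense below $q_\xi$.

Start with $\alpha(0)=0$ and $S_0=\{(g,\emptyset)\}$ for some $g\in\Gamma^*_1$.

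*Successor step.* For $\zeta=\eta+1$, apply Lemma 3.5 to $S_\eta$, $p_\eta$ and $k_\eta$. This gives (ii), and (i) for $\xi=\eta$. For $\xi<\eta$ and basic $U$, first apply (i) to the open set $U|\eta$. Then use Lemma 3.5(1) to extend the resulting point inside $U$.

*Limit step.* Let $\alpha(\zeta)$ exceed all earlier values. Suppose $s\in S_\xi$ and $U=[a_0,\bar t]$ contains an extension of $s$. Make the following choices:

* ordinals $\xi=\xi_0<\xi_1<\cdots$ cofinal in $\zeta$;
* a list $\langle D_n\rangle$ of the dense open subsets of $B_{\nu_{\alpha(\zeta)+1}}$ in $V$;
* an infinite sequence $t_0,t_1,\ldots$ that begins with $\bar t$ and lists the entire level $\nu_{\alpha(\zeta)}$.

Let $\bar t_n$ be the initial segment of this sequence of length $|\bar t|+n$. Starting with $s_0=s$, we choose $a_n$ and $s_n\in S_{\xi_n}$ so that $[a_n,\bar t_n]$ contains an extension of $s_n$.

Given such an extension $(g,\bar t_n)$, choose $a_{n+1}\le a_n$ in $g\cap D_n$. The open set $[a_{n+1},\bar t_{n+1}]\,|\,\xi_{n+1}$ contains an extension of $s_n$. By (i), it contains an extension $s_{n+1}$ of $s_n$ with $s_{n+1}|\eta\in S_\eta$ for all $\eta\in(\xi_n,\xi_{n+1}]$.

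The $a_n$ generate a $V$-generic filter $h$. It belongs to $\Gamma^*_{\alpha(\zeta)+1}$, since that set is closed. For $m\ge n$, the neighbourhood $[a_m,\bar t_n]$ contains a point restricting to $s_n$. By continuity, $(h,\bar t_n)|\xi_n=s_n$.

It follows that $(h,\bar t)\in U$ extends $s$ and restricts into $S_\eta$ for all $\eta\in(\xi,\zeta)$. Moreover,

$$\text{for each }k,\qquad (h,\langle t_0,\dots,t_k\rangle)\,|\,\eta\in S_\eta\quad\text{for all sufficiently large }\eta<\zeta.\tag{$*$}$$

Put one such point $(h,\bar t)$ into $S_\zeta$ for each of the countably many pairs $(s,U)$, and close under shortening. This completes the construction.

*The contradiction.* Take a countable $N\prec H(\theta)^W$ containing $P$ and $\langle(q_\xi,k_\xi):\xi<\omega_1\rangle$. Let $\zeta=N\cap\omega_1$, and let $q$ be $(N,P)$-generic. Take $h$ and $t_0,t_1,\ldots$ from the limit step at $\zeta$.

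Fix $k$. By $(*)$, (ii) and (L1), there is $\gamma<\zeta$ such that $d^h_{t_k}$ is predense below $q_\xi$ whenever $\gamma\le\xi<\zeta$ and $k_\xi=k$. The set
$$\{q_\xi:\gamma\le\xi<\omega_1,\ k_\xi=k\}$$
is dense and belongs to $N$. Its members with index below $\zeta$ are therefore predense below $q$. Hence $d^h_{t_k}$ is predense below $q$.

The nodes $t_k$ exhaust a level of $T^h$. This contradicts (L3). ∎

## 4. Proof of Theorem C

Suppose the theorem fails. CH holds in $W$, so by Lemma 2.1 we may restrict $P$ below a condition and assume it has a witness. Small forcing preserves weak compactness, so we may also assume that the parameters defining $P$ lie in $V$.

Let $B=\mathrm{Col}(\omega,{<}\kappa)$. By homogeneity, there are names $(\dot T,\dot d)$ that every condition forces to be a witness for the poset so defined. By the $\kappa$-cc, all inaccessible $\nu$ in some club have the following properties:

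* for each $\gamma<\nu$, the part of $(\dot T,\dot d)$ below level $\gamma$ has a name in $V_\nu$;
* it is forced that (L2), for conditions with names in $V_\nu$ and nodes below level $\nu$, is witnessed below level $\nu$.

Let $(\dot T_\nu,\dot d_\nu)$ be the resulting $B_\nu$-names for the part below level $\nu$.

The statement "$B$ forces that $\dot T$ is a standard Suslin tree" is $\Pi^1_1$ over $V_\kappa$, with a predicate for $\dot T$. It reflects to a stationary set $E$ of these $\nu$. This gives (S1). The product structure of the collapse gives (S2) and (S3).

By the factor lemma, each $g\in\Gamma_\nu$ extends to a $B$-generic $H'$ with $V[H']=W$. So $(T^g,d^g)$ is an initial part of a witness for $P$ in $W$. Every real of $V[g]$ has a name in $V_\nu$, and (S4) follows. This contradicts Theorem 3.2.

For the last assertion of the theorem, note that Suslin properness is a projective statement and implies properness. It therefore persists to extensions with no new reals. ∎

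## 5. Proofs of Theorem A and Corollary B

### Facts about the stationary tower

The tower $\mathbb Q_{<\nu}$ consists of the $a\in V_\nu$ that are stationary sets of countable subsets of $\bigcup a$. We have $b\le a$ if $\bigcup a\subseteq\bigcup b$ and $Z\cap\bigcup a\in a$ for all $Z\in b$. Whether finitely many conditions have a common extension does not depend on the height of the tower.

A countable set $Z$ is *self-generic at $\nu$* if, for every predense $D\subseteq\mathbb Q_{<\nu}$ with $D\in Z$, there is $a\in D\cap Z$ with $Z\cap\bigcup a\in a$. This depends only on $Z\cap V_{\nu+1}$.

We use the following theorems of Woodin; see [La, §§2.7, 3.1, 3.2].

* **(W1)** If $\nu$ is Woodin and $g\subseteq\mathbb Q_{<\nu}$ is generic, then the generic ultrapower $j_g:V\to M_g$ is well-founded and closed under $\omega$-sequences in $V[g]$, and $j_g(\omega_1)=\nu$. Also, $a\in g$ iff $j_g[\bigcup a]\in j_g(a)$.
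* **(W2)** Let $\nu$ be Woodin and $\theta>\nu$ inaccessible. Let $X\prec V_\theta$ be countable, with $\gamma<\nu$ both in $X$. Then there is a countable $Y$ with $X\subseteq Y\prec V_\theta$ and $Y\cap V_\gamma=X\cap V_\gamma$ that is self-generic at $\nu$.
* **(W3)** If there is a proper class of Woodin cardinals, set forcing does not change the theory of $L(\mathbb R)$ with real parameters.
* **(W4)** If CH holds and there is a proper class of measurable Woodin cardinals, then every $\Sigma^2_1$ statement with real parameters that holds in a set-generic extension is true.

Let $I$ be a set of Woodin cardinals bounded below a Woodin cardinal $\mu$, and let $\rho=\sup_{\nu\in I}(\nu+\omega)$, taking $\rho=\omega$ if $I$ is empty. Let $m(I)$ be the set of countable $Z\subseteq V_\rho$ that are self-generic at every $\nu\in I\cap Z$. Applying the last clause of (W1) to $j_h[V_\rho]$ shows that, for generic $h\subseteq\mathbb Q_{<\mu}$,
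$$m(I)\in h\iff h\cap\mathbb Q_{<\nu}\text{ is }V\text{-generic for all }\nu\in I.\tag{5.1}$$

**Lemma 5.1.** If $\kappa$ is a measurable Woodin cardinal and $T$ is a standard Suslin tree, then $\mathbb Q_{<\kappa}$ forces that $j_g(T)$ is Suslin in $V[g]$.

*Proof.* Fix $a\in\mathbb Q_{<\kappa}$, a normal measure $\mathcal U$ on $\kappa$, and an inaccessible $\theta>\kappa$. Choose a countable $X_0\prec V_\theta$ containing $a,\mathcal U,T$ with $X_0\cap\bigcup a\in a$. We build a continuous chain $\langle X_\xi:\xi<\omega_1\rangle$ of countable elementary submodels.

Given $X_\xi$, choose $\gamma_\xi\in\bigcap(\mathcal U\cap X_\xi)$. By normality, the elementary submodel $\{f(\gamma_\xi):f\in X_\xi\}$ meets $V_{\gamma_\xi}$ in exactly $X_\xi\cap V_\kappa$. Use (W2) to enlarge it to a model $X_{\xi+1}$ that is self-generic at $\kappa$, without changing this intersection.

Let $X$ be the union of the chain. Then $X\cap\kappa$ has order type $\omega_1$, and $X\cap V_\gamma$ is countable for each $\gamma\in X\cap\kappa$. The set
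$$g=\{b\in X\cap\mathbb Q_{<\kappa}:X\cap\textstyle\bigcup b\in b\}$$
is an $X$-generic filter containing $a$.

Use bars for images under the transitive collapse of $X$. Let $j:\bar X\to M\subseteq\bar X[\bar g]$ be the generic ultrapower. Then
$$\omega_1^M=\omega_1^{\bar X[\bar g]}=\bar\kappa=\omega_1.$$
The map $[\bar f]\mapsto f(X\cap\bigcup\mathrm{dom}f)$ is an elementary embedding of $M$ into $V_\theta$. It sends $j(\bar T)$ to $T$ and fixes all countable ordinals. Hence $j(\bar T)=T$.

Since $T$ is Suslin in $V$, it is Suslin in $\bar X[\bar g]$. By elementarity, $a$ does not force the conclusion to fail. As $a$ was arbitrary, the lemma follows. ∎

### Proof of Theorem A

Suppose $P$ destroys a Suslin tree. Force CH with $\mathrm{Col}(\omega_1,\mathbb R)$. This preserves the tree and our hypotheses, and leaves $P$ unchanged. A $P$-name for an unbounded antichain remains one. So we may assume CH. Restricting $P$ below a condition, we may then assume that it has a witness $(T,d)$.

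Let $\kappa$ be a measurable Woodin cardinal and let $B=\mathbb Q_{<\kappa}$. Let $E$ be the set of Woodin $\nu<\kappa$ such that $\mathbb Q_{<\nu}$ forces $j_g(T)$ to be Suslin in $V[g]$. This property of $\nu$ depends only on $V_{\nu+1}$. By Lemma 5.1, $E$ belongs to every normal measure on $\kappa$, so $E$ is stationary.

Let $W$ be a $\mathrm{Col}(\omega,{<}\kappa)$-extension, let $P^W$ be the reinterpretation of $P$, and put $(T^g,d^g)=j_g(T,d)$. By hypothesis, $P^W$ is proper in every set-generic extension of $W$ with no new reals. We check that we have a system for $P^W$, contradicting Theorem 3.2.

**(S1)** holds by (W1) and the choice of $E$.

**(S2).** Let $g,h,a$ be as in (S2). By Lemma 3.1, there is $a_0\in g$ such that every member of $\Gamma_\nu$ containing $a_0$ extends to a member of $\Gamma_\mu$ containing $a$.

Let $a_1\le a_0$ be in $B_\nu$. By (5.1), the conditions $a_1$, $a$ and $m(\{\nu\})$ have a common extension in $B_\mu$, and hence in $B_\eta$. Therefore the members of $\Gamma_\nu$ that extend to a member of $\Gamma_\eta$ containing $a$ are dense in the neighbourhood given by $a_0$. They form a closed set by Lemma 3.1, so $g$ is one of them.

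**(S3).** Fix a discrete sequence in $V$ and an inaccessible $\theta>\kappa$. Put $c_\beta=m(\{\nu_\xi:\xi<\beta\})$, and let $\rho_\beta<\nu_\beta$ be the ordinal $\rho$ in its definition.

*Claim (in $V$).* Let $\alpha\le\beta$ and $\rho_\alpha\le\gamma<\nu_\alpha$. Let $X\prec V_\theta$ be countable and contain $\alpha,\beta,\gamma$ and the sequence. Then there is a countable $Y$ with $X\subseteq Y\prec V_\theta$ and $Y\cap V_\gamma=X\cap V_\gamma$ that is self-generic at $\nu_\xi$ for all $\xi\in Y\cap[\alpha,\beta)$.

We use induction on $\beta$. The case $\beta=\alpha$ is trivial.

For $\beta=\beta'+1$, apply the induction hypothesis to $\beta'$. Then apply (W2) at $\nu_{\beta'}$, keeping the model fixed below rank $\max(\gamma,\rho_{\beta'})$. This adds no ordinals below $\beta'$ and preserves the earlier self-genericity.

For limit $\beta$, build models $X=Y_0\subseteq Y_1\subseteq\cdots$ and ordinals $\alpha=\beta_0<\beta_1<\cdots<\beta$ with $\beta_{n+1}\in Y_n$. Obtain $Y_{n+1}$ by applying the induction hypothesis to $[\beta_n,\beta_{n+1})$, keeping the model fixed below rank $\max(\gamma,\rho_{\beta_n})$. By bookkeeping, make the $\beta_n$ cofinal in $\beta\cap\bigcup_nY_n$. Then $Y=\bigcup_nY_n$ proves the claim.

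Now let $\alpha<\beta$, and let $a\le c_\alpha$ be in $B_{\nu_\alpha}$. Choose $\gamma$ and $X$ as in the claim, with $a\in X\cap V_\gamma$ and $X\cap\bigcup a\in a$. The resulting $Y$ satisfies $Y\cap\bigcup a\in a$ and $Y\cap V_{\rho_\beta}\in c_\beta$.

Put $F=(\bigcup a)\cup V_{\rho_\beta}$. The set of countable $Z\subseteq F$ with $Z\cap\bigcup a\in a$ and $Z\cap V_{\rho_\beta}\in c_\beta$ belongs to $Y$ and contains $Y\cap F$. It is therefore stationary, so $a$ and $c_\beta$ are compatible conditions. By (5.1), the image of $\Gamma^*_\beta$ is dense in $\Gamma^*_\alpha$. It is closed by Lemma 3.1, which proves (S3).

**(S4).** If $g\sqsubseteq h$, the factor map $[f]_g\mapsto[f]_h$ is an elementary embedding of $M_g$ into $M_h$. It sends $j_g(T,d)$ to $j_h(T,d)$ and fixes the hereditarily countable sets of $M_g$. This gives the coherence in (S4).

In $M_g$, the pair $(T^g,d^g)$ is a witness for $j_g(P)$. The models $M_g$ and $V[g]$ have the same reals. So (W3) gives $j_g(P)=P^W\cap V[g]$, with the same ordering. This yields (L1) and the required instances of (L2).

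Finally, the labels on any one level are coded by a real of $M_g$. For that level, (L3) is a statement in $L(\mathbb R)$ about this real. It transfers to $W$ by (W3). ∎

### Proof of Corollary B

(1) Code the conditions by reals. For the stated definitions, being Suslin proper or nep is a projective statement that implies properness. By (W3), it holds in all set-generic extensions. Apply Theorem A.

(2) By Theorem A, it suffices to show that $P$ stays proper in set-generic extensions. Suppose it is improper in one, and let $\mathcal D$ be the family of its dense sets there. For some $p$, there are stationarily many countable $Z\subseteq P\cup\mathcal D$ such that no $q\le p$ makes $D\cap Z$ predense below $q$ for all $D\in\mathcal D\cap Z$.

Collapse $P\cup\mathcal D$ to size $\aleph_1$ with countable conditions. Then shoot a club through the corresponding stationary subset of $\omega_1$ with countable closed conditions. Neither step adds reals. The following $\Sigma^2_1$ statement now holds:

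> There are $p\in P$, an enumeration $\langle p_\eta:\eta<\omega_1\rangle$ of $P$, dense sets $\langle D_\xi:\xi<\omega_1\rangle$, and a club $C$ such that for no $\delta\in C$ and $q\le p$ are all the sets $D_\xi\cap\{p_\eta:\eta<\delta\}$, $\xi<\delta$, predense below $q$.

By (W4) it holds in $V$, contradicting properness.

(3) The large cardinal hypothesis holds in each intermediate extension. Apply Theorem A there, together with Miyamoto's theorem [Mi] that "is proper and preserves every Suslin tree" is preserved by countable support iterations. ∎

## 6. Proof of Theorem D

### The tree

Work in $L$. We construct a tree $T$ of height $\omega_1$ whose levels are countably infinite sets of reals. We also construct a symmetric rational-valued function $f$ on pairs of distinct nodes of the same level, such that
$$s<s',\quad t<t',\quad s\ne t\quad\Longrightarrow\quad f(s,t)<f(s',t').$$
We maintain the following extension property.

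> **(E)** Let $\alpha<\beta$ and $t_0,\dots,t_n\in T_\alpha$, with repetitions allowed. Let $t_0'\in T_\beta$ lie above $t_0$, and let $\varepsilon>0$. There are $t_i'\in T_\beta$ above $t_i$, for $1\le i\le n$, such that $t'_0,\dots,t_n'$ are distinct and $f(t_i',t_j')<f(t_i,t_j)+\varepsilon$ whenever $t_i\ne t_j$.

On $T_0$ put $f=0$.

Build $T_{\beta+1}$ in $\omega$ finite steps, starting with one node. Meet each instance of (E) from level $\beta$, with rational $\varepsilon$, by adding $n$ new nodes. On each new pair, set $f$ slightly above its value on the predecessors, or arbitrarily if the predecessors coincide. Instances from lower levels follow by applying (E) twice with $\varepsilon/2$.

At a limit $\delta$, let $\gamma(\delta)$ be least such that $\delta$ is countable in $L_{\gamma(\delta)}$. An *approximation* is a finite list of distinct nodes $u_i$ on one level below $\delta$, with rational bounds $r_{ij}>f(u_i,u_j)$. We extend approximations by moving nodes upward and adding new ones, keeping the old bounds. In $\omega$ steps, meet all tasks of the following two kinds.

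* Move a given $u_i$ above a given level, and above a member of a given maximal antichain of $T{\restriction}\delta$ that lies in $L_{\gamma(\delta)}$. Property (E) lets the other nodes follow within their bounds.
* Given $i$, $\alpha<\delta$, $t_1,\dots,t_n\in T_\alpha$ and a rational $\varepsilon>0$, first move the approximation above level $\alpha$. Let $t_0$ be the predecessor of $u_i$ on level $\alpha$. Apply (E) with $t_0'=u_i$ and error $\varepsilon/2$ to obtain $n$ further nodes. Move up one more level, with sufficiently small error, to make the whole list distinct. Assign bounds below $f(t_j,t_l)+\varepsilon$ to the new pairs corresponding to $t_j\ne t_l$, and any admissible bounds to the other new pairs.

Put a node on top of each resulting branch, and use the bounds $r_{ij}$ as the values of $f$. Then (E) holds at $\delta$. At every stage we take the $<_L$-least continuation with the required properties.

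The tree is Suslin in $L$. Indeed, let $A$ be a maximal antichain. Collapse a countable elementary submodel of $L_{\omega_2}$ containing $T$ and $A$ to some $L_\gamma$, and let $\delta=\omega_1^{L_\gamma}$. Then $\gamma<\gamma(\delta)$, so every node of $T_\delta$ lies above a member of $A\cap T{\restriction}\delta$. Thus $A$ is countable. Since $T$ splits, it has no uncountable chain either.

From now on work in ZFC, with $T$ denoting this tree of height $\omega_1^L$. Then

$$T\text{ has at most one uncountable branch.}\tag{6.1}$$

Otherwise $f$ would give a strictly increasing $\omega_1$-sequence of rationals.

### The poset

Let $\Theta$ be the theory $\mathrm{ZFC}^-+V{=}L+$ "every set is countable". If $L_\beta\models\Theta$, then the construction carried out in $L_\beta$ gives $T{\restriction}\beta$.

A *certificate* is a real $x$ coding a countable $\omega$-model of $\Theta$ together with a node $t_x$ of its version of $T$. The set of certificates is Borel. From $x$ we obtain, in a Borel way, the real $t_x$ and the countable linear order $\ell_x$ of the reals that the model places at or below $t_x$.

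Every node of $T$ has a well-founded certificate. For well-founded $x$, we have $t_x\in T$, and $\ell_x$ is the true chain $\{s:s\le t_x\}$. By $\Pi^1_1$-uniformization, fix a lightface $\Pi^1_1$ set of well-founded certificates, called *valid*, containing exactly one certificate for each node. Fix also a lightface Borel relation "$u$ *refutes* $x$" such that a certificate is invalid iff some real refutes it.

A *guard* is a real $y$ coding a countable, possibly empty, linear order $\ell_y$ of reals and a countable set $c_y$ of reals. Write $y\lhd y'$ if $\{y\}\cup c_y\subseteq c_{y'}$. The guard $y$ *forbids* the certificate $x$ if all of the following hold:

* $x\in c_y$;
* $\ell_x$ is an initial segment of the order $\ell_y$;
* no member of $c_y$ refutes $x$.

Let $P$ consist of the pairs $p=(w,F)$ such that $w$ is a finite set of certificates, $F$ is a finite set of guards any two of which are $\lhd$-comparable, and no member of $F$ forbids a member of $w$. Order $P$ by coordinatewise reverse inclusion. Two conditions are compatible iff their union is a condition. So $P$, its order and its incompatibility relation are Borel.

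Put $n(p)=\{t_x:x\in w\text{ is valid}\}$. We use two ways of extending a condition $p$.

**(a)** We can add the valid certificate of any node outside a countable set. It suffices that the certificate lie in no $c_y$ with $y\in F$.

**(b)** If $b$ is a countable branch of $T$ disjoint from $n(p)$, then there is $p'\le p$ with $n(p')=n(p)$ such that $n(r)\cap b=\emptyset$ for all $r\le p'$.

For (b), add a guard $y$ above all the old guards, with $\ell_y=b$. Put into $c_y$ the valid certificates of the members of $b$, and refutations of all invalid members of $w$.

**Lemma 6.1.** Suppose $n(r_0)$ meets every uncountable branch of $T$, and $D\subseteq P$ is dense. There is a countable set $D_0\subseteq D$ of extensions of $r_0$ with the following property. Whenever $K$ is a finite union of countable branches disjoint from $n(r_0)$, some $r\in D_0$ has $n(r)\cap K=\emptyset$.

*Proof.* By (b), each such $K$ is avoided by some $r\le r_0$ in $D$. If the lemma fails, we can recursively choose such sets $K_\xi$ and conditions $r_\xi$, for $\xi<\omega_1$, so that $K_\xi$ misses $n(r_\xi)$ but meets $n(r_\eta)$ for all $\eta<\xi$.

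After thinning out, the sets $n(r_\xi)$ form a $\Delta$-system with root $R$. We may assume $n(r_\xi)\setminus R=\{s^i_\xi:i<m\}$ and $K_\xi=\bigcup_{j<k}b^j_\xi$, with $m$ and $k$ fixed. Every $K_\xi$ misses $R$.

Fix a uniform ultrafilter on $\omega_1$. For each $\eta$ there are $i,j$ such that $\{\xi:s^i_\eta\in b^j_\xi\}$ belongs to it. One pair $(i,j)$ works for uncountably many $\eta$. The corresponding nodes $s^i_\eta$ are distinct, and any two lie on a common $b^j_\xi$. Their downward closure is an uncountable branch disjoint from $n(r_0)$, a contradiction. ∎

**$P$ is Suslin proper.** Take $\mathrm{ZFC}^*$ large enough to prove the facts above and to make $\Pi^1_1$ statements absolute for transitive models. Let $M$ be a countable transitive model of it, and let $p\in P\cap M$. The tree $T^M$ is an initial part of $T$. Every invalid certificate in $M$ has a refutation in $M$.

Using (6.1) and (a) inside $M$, extend $p$ to $p'\in M$ such that $M$ believes that $n(p')$ meets every uncountable branch. Let $q$ be $p'$ together with a guard $y_M$ such that $\ell_{y_M}=\emptyset$ and $c_{y_M}=\mathbb R\cap M$.

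Let $r\le q$, and let $D\in M$ be dense in $P\cap M$. Let $r_0\le p'$ be the part of $r$ that lies in $M$. Every guard $y$ of $r$ outside $M$ equals $y_M$ or is $\lhd$-above it, so $c_y\supseteq\mathbb R\cap M$. For each such $y$, put
$$b_y=\{t\in T:\{s:s\le t\}\text{, with the tree order, is an initial segment of }\ell_y\}.$$
This is a branch. It misses $n(r_0)$, because $y$ forbids no certificate of $r_0$.

Apply Lemma 6.1 in $M$ to obtain $D_0$. Let $Z$ be the downward closure of $\bigcup_{r'\in D_0}n(r')$. This set is countable in $M$. The conclusion of the lemma, restricted to branches contained in $Z$, is $\Pi^1_1$ in a real of $M$. It therefore holds in $V$. Applying it to the branches $b_y\cap Z$, we find $r'\in D_0$ such that $n(r')$ misses every $b_y$.

The union of $r$ and $r'$ is a condition:

* Guards of $r'$ are $\lhd$-below all guards of $r$ outside $M$.
* Guards of $r'$ forbid nothing outside $M$.
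* A guard $y$ of $r$ outside $M$ forbids no valid certificate of $r'$, by the choice of $r'$. It forbids no invalid one, since $c_y$ contains a refutation.

Thus $D$ is predense below $q$.

**$P$ destroys $T$ if $V=L$.** For a generic $G$, let $A$ be the set of minimal elements of $\bigcup_{p\in G}n(p)$. This is an antichain.

Let $p\in P$ and $\alpha<\omega_1$. Since $T_0$ is infinite, some root is not at or below any member of $n(p)$. By (a), add the valid certificate of a node $t$ above this root, of height greater than $\alpha$. Then apply (b) to $\{s:s<t\}$. The resulting condition forces $t\in A$. So $A$ is unbounded, and it is uncountable because $P$ is proper. ∎

## 7. Proof of Theorem E

Let $T$ be an $\omega_1$-tree, let $Y\subseteq T$, and let $\mathcal S\subseteq\omega_1$ be stationary. Write $b_t=\{s:s<t\}$.

Following [MS, Definition 1.16], $P$ is *$(T,Y,\mathcal S)$-preserving* if the following holds for all countable $N\prec H(\chi)$ that contain the relevant parameters and have $\delta=N\cap\omega_1\in\mathcal S$. If $b_t$ is $(N,T)$-generic for all $t\in Y\cap T_\delta$, then each $p\in P\cap N$ has an $(N,P)$-generic extension forcing all these $b_t$ to be $(N[\dot G],T)$-generic.

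The property $\mathrm{Pr}^2_{\mathcal S}$ says that for such $N$ and all $p\in P\cap N$, player COM has a winning strategy in the following game, with moves in $N$. In round $n$, COM plays finitely many conditions $p_{n,l}$ and INC answers with $q_{n,l}\le p_{n,l}$. COM wins if for every infinite $u\subseteq\omega$, some $q\le p$ forces that for infinitely many $n\in u$ some $q_{n,l}$ is in $\dot G$.

We allow rounds of transfinite length. A *procedure* is a function $\sigma$ assigning to each countable sequence of conditions either a condition, called the next query, or "stop". A *run* is a countable sequence of answers $\langle r_i:i<\gamma\rangle$ with $r_i\le\sigma(\langle r_j:j<i\rangle)$ for all $i<\gamma$. It is *complete* if $\sigma$ stops on it. We require every procedure to have a *clock*: a map from runs to $\omega$ that is injective on the successor-length initial segments of each run.

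In round $n$ of the game $\mathcal G(N,P,p)$, COM plays a colour $k_n<\omega$ and a procedure in $N$. INC plays a complete run of that procedure that lies in $N$. COM wins if there is $q\le p$ such that, for every $k<\omega$, the set of all answers given in rounds of colour $k$ is predense below $q$.

Say that $P$ has $\mathrm{Pr}^*_{\mathcal S}$ if INC has no winning strategy in $\mathcal G(N,P,p)$ whenever $\chi$ is large, $N\prec H(\chi)$ is countable, $P,p\in N$, and $N\cap\omega_1\in\mathcal S$.

**Preservation.** Let $N$ and $p$ be as in the definition of $(T,Y,\mathcal S)$-preserving. Fix $t\in Y\cap T_\delta$, a $P$-name $\dot O\in N$ for a dense open subset of $T$, and a procedure $\sigma\in N$. We claim that $N$ contains a complete run of $\sigma$ each of whose answers forces $b_t\cap\dot O\ne\emptyset$.

Let $b\ni t$ be $T$-generic over $V$. Then $N[b]\prec H(\chi)^{V[b]}$ and $N[b]\cap V=N$. The node $t$ decides every value of every name in $N$ for an $\omega$-sequence from $P\cup\omega_1^V$. So all such sequences in $N[b]$ lie in $V$. By elementarity, all such sequences in $V[b]$ lie in $V$.

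By genericity of $b$, the set
$$D=\{r\in P:\text{for some }s\in b,\ V\models r\Vdash s\in\dot O\}$$
is dense in $P$. In $V[b]$, run $\sigma$ with answers from $D$. Each countable initial run belongs to $V$, so $\sigma$ and its clock apply to it. The clock forces the run to stop at a countable stage.

By elementarity there is such a complete run in $N[b]\cap V=N$. Each of its answers has a witness $s\in b\cap N=b_t$. This proves the claim.

Now assign the colours to the pairs $(t,\dot O)$ and to the dense subsets of $P$ in $N$. For a pair, let INC answer with a run given by the claim. For a dense set, let INC answer with a run in $N$ consisting of members of that set.

This strategy is not winning, so some play following it is won by COM. The resulting $q\le p$ is $(N,P)$-generic and forces each $b_t$ to meet each $\dot O$, as required.

**$\mathrm{Pr}^2_{\mathcal S}$ implies $\mathrm{Pr}^*_{\mathcal S}$.** COM simulates round $n$ of the old game by $n+1$ rounds of colours $0,\dots,n$, each with a finite list of queries. The first list is $\langle p_{n,l}\rangle_l$. Each later list consists of the answers just received. The final answers serve as the $q_{n,l}$. They lie below answers of every colour $k\le n$, so the old winning condition for $u=\omega$ gives a win in the new game.

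**$\sigma$-linked forcings.** Use the procedure that queries a condition incompatible with all previous answers, and stops if there is none. The clock records a linked piece containing the last answer. Every complete run is a maximal antichain. So COM wins with $q=p$ by playing this procedure in each colour.

**Laver forcing.** Given a Laver tree $r$, query a Laver subtree of $r$ containing none of the stems of previous answers, and stop if there is none. The clock records the stem of the last answer. For a complete run, the set $\Sigma$ of stems of answers meets every Laver subtree of $r$.

Give rank $0$ to the members of $\Sigma$. Give a node of $r$ rank at most $\alpha$ if infinitely many of its immediate successors have smaller rank. The stem of $r$ has a rank, since otherwise the unranked nodes would yield a Laver subtree avoiding $\Sigma$.

Follow decreasing ranks until reaching $\Sigma$, and then follow the corresponding answers. This produces $r'\le r$ with the same stem, below which the answers are predense. If $r$ and the run lie in $N$, we may take $r'\in N$.

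At stage $k$ of the usual Laver fusion, COM applies this procedure, with colour $k$, to each of the finitely many components of the current tree. The fusion limit witnesses a win.

Finally, $\mathrm{Pr}^2_{\mathcal S}$ implies almost $\omega^\omega$-bounding [MS, Lemma 1.7]. Laver forcing adds a dominating real, so it has $\mathrm{Pr}^*_{\mathcal S}$ but not $\mathrm{Pr}^2_{\mathcal S}$. ∎
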